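\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the long-time inequality\\ for stochastic traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inglis and MacLaurin bounded the squared distance between a stochastic traveling wave and the nearest deterministic profile by an inequality that survives the jumps of that profile. We prove this inequality by one Taylor expansion and one time average, with no nondegeneracy assumption on the noise. We then show that their accompanying uniqueness statement needs a modified hypothesis, and give a short proof of the corrected version. Their local stability results follow from the same expansion.
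\end{abstract}

\section{Introduction}

Fronts and pulses in neural fields and reaction-diffusion systems come in families $(\varphi_\alpha)_{\alpha\in\R}$ of translates. Noise both deforms such a wave and moves it along the family. To separate the two effects one compares the solution of
\begin{equation}\label{main}
du_t=[Au_t+f(u_t)]\,dt+\varepsilon B(t)\,dW_t
\end{equation}
with a moving profile $\varphi_{\beta_t}$, as was done formally in \cite{BW} and by gradient descent in \cite{KS}. Inglis and MacLaurin \cite{IM} take $\beta_t$ to minimize $\|u_t-\varphi_\alpha\|$. The minimizer can jump, and its SDE becomes singular when the minimum degenerates. Their final theorem \cite[Theorem 7.3]{IM} nevertheless gives an It\^o-type inequality for $\|u_t-\varphi_{\beta_t}\|^2$ on the whole time axis.

The goal of this note is a simpler proof of that theorem. The original proof constructs the SDE, derives a local inequality from it, and restarts it along a sequence of stopping times. Eight lemmas then control the time intervals that were left out.

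Our idea is that an upper bound on a minimum requires only a good guess for the minimizer. Given $\beta_r$, we guess that the position at time $r+h$ is $\beta_r$ plus a multiple of the noise increment in the direction $\varphi'_{\beta_r}$. We expand the resulting distance, average over $r$, and optimize the multiple at the end. Since $\beta_{r+h}$ is never compared with $\beta_r$, jumps and ties play no role. The same lemma yields the local results \cite[Theorems 6.2 and 6.6, Corollary 6.4]{IM}.

Three points in the statements of \cite{IM} (we follow the arXiv version) need correcting.
\begin{itemize}
\item The It\^o correction contains $B(t)QB(t)^*$ where $Q$ is printed (Remark \ref{rem:Q}).
\item Theorem 7.3 also asserts that the minimizer is almost surely unique at each time $t>0$. Under the printed hypotheses this is false (Section \ref{sec:example}). We prove it for every strictly positive $Q$, which is the sufficient condition offered in \cite{IM}, and for degenerate $Q$ under either of two conditions.
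\item Theorem 6.2 and Corollary 6.4 need an immediately contractive linearization, and not just a spectral gap. This is already known \cite{HH,Mac}.
\end{itemize}

Section \ref{sec:setting} fixes the setting. Section \ref{sec:long} contains the long-time theorem, its proof, and a comparison with earlier work. Section \ref{sec:local}, on which nothing else depends, treats local stability.

\medskip
\noindent\textit{Notation:} $H$ is a real separable Hilbert space with inner product $\ip\cdot\cdot$ and norm $\|\cdot\|$; in \cite{IM}, $H=[L^2(\R^d)]^N$. Primes on $\varphi_\alpha$ denote derivatives in $\alpha$.

\section{General setting}\label{sec:setting}

Let $(\varphi_\alpha)_{\alpha\in\R}$ be a family in the affine space $E:=\varphi_0+H$. It consists of stationary solutions, in the sense that
\begin{equation}\label{stat}
\varphi_\alpha-\varphi_0\in\mathcal D(A),\qquad A(\varphi_\alpha-\varphi_0)+f(\varphi_\alpha)-f(\varphi_0)=0 .
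\end{equation}
The following assumptions are in force throughout.

\begin{assump}\label{as:phi}
\begin{itemize}
\item[(i)] $\alpha\mapsto\varphi_\alpha-\varphi_0$ is $\mathcal C^3$, its first three derivatives are bounded, and $\|\varphi'_\alpha\|$ is a positive constant.
\item[(ii)] $\varphi'_\alpha\in\mathcal D(A^*)$ and $\sup_\alpha\|A^*\varphi'_\alpha\|<\infty$.
\item[(iii)] For each $u\in E$, the function $m(u,\alpha):=\|u-\varphi_\alpha\|^2$ attains its minimum over $\alpha\in\R$.
\end{itemize}
\end{assump}

\begin{assump}\label{as:eq}
\begin{itemize}
\item[(i)] $A$ generates a $\mathcal C_0$-semigroup $(P_t)$ on $H$ with $\|P_t\|\le e^{\omega t}$ for some $\omega\ge0$.
\item[(ii)] $f-f(\varphi_0)$ maps $E$ to $H$ and has a bounded G\^ateaux derivative $f'$, which is Lipschitz with constant $c>0$.
\item[(iii)] $W$ is a $Q$-Wiener process for a filtration $(\cF_t)$ satisfying the usual conditions, with $\Tr Q<\infty$. The operators $B(t)$ are unitary and strongly continuous in $t$, and $\varepsilon>0$.
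\end{itemize}
\end{assump}

These are implied by the hypotheses of \cite[Theorem 7.3]{IM}. In particular, \cite[Assumption 2.1 (iv)]{IM} keeps the derivative of $\|\varphi_\alpha-\varphi_0\|^2$ away from zero at infinity. Hence $\|\varphi_\alpha-\varphi_0\|\to\infty$, which gives Assumption \ref{as:phi} (iii).

Fix $u_0\in E$. By \cite[Theorem 7.4]{DZ}, equation \eqref{main} has a unique continuous mild solution, and all moments of $\|u_t-\varphi_0\|$ are bounded on bounded time intervals. Let $S_t:=\varepsilon\int_0^tP_{t-\theta}B(\theta)\,dW_\theta$, a continuous process, and put
\[
\xi_{r,h}:=S_{r+h}-P_hS_r=\varepsilon\int_r^{r+h}P_{r+h-\theta}B(\theta)\,dW_\theta .
\]
By \eqref{stat}, the mild formulation can be centered at any profile: almost surely, for all $\alpha$, $r$ and $h$,
\begin{equation}\label{mild}
u_{r+h}-\varphi_\alpha=P_h(u_r-\varphi_\alpha)+\int_r^{r+h}P_{r+h-\theta}[f(u_\theta)-f(\varphi_\alpha)]\,d\theta+\xi_{r,h}.
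\end{equation}

With a progressively measurable real process $(\beta_r)$ we associate
\begin{gather*}
z_r:=u_r-\varphi_{\beta_r},\qquad
\gamma_r:=\tfrac12\partial_\alpha^2m(u_r,\beta_r)=\|\varphi'_{\beta_r}\|^2-\ip{z_r}{\varphi''_{\beta_r}},\\
q_r:=\|Q^{1/2}B(r)^*\varphi'_{\beta_r}\|^2,\qquad
M_t:=2\varepsilon\int_0^t\ip{z_r}{B(r)\,dW_r},\\
\Lambda_r:=\Xi(z_r)+2\ip{f(u_r)-f(\varphi_{\beta_r})}{z_r}+\varepsilon^2\Tr Q .
\end{gather*}
Here, as in \cite{IM},
\[
\Xi(z):=\limsup_{h\downarrow0}\frac{\|P_hz\|^2-\|z\|^2}{h}\in[-\infty,2\omega\|z\|^2],
\]
which equals $2\ip{Az}{z}$ on $\mathcal D(A)$.

Let $\Gamma(u)$ be the minimizer of $m(u,\cdot)$ closest to $0$, taking the positive one in a tie. The map $\Gamma$ is Borel, because the set of $u$ having a minimizer in a given compact interval is closed. Thus $\Gamma(u_r)$ is a progressively measurable choice of minimizer.

\section{Long-time behavior}\label{sec:long}

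The two assertions of \cite[Theorem 7.3]{IM} are independent, so we state them separately.

\begin{thm}\label{thm:ineq}
Let $(\beta_r)$ be progressively measurable, with $\beta_r$ a global minimizer of $m(u_r,\cdot)$ for each $r$. Then almost surely, for all $0\le s<t$,
\begin{equation}\label{ineq}
\begin{split}
\|z_t\|^2\le\|z_s\|^2&+\int_s^t\Big(\Xi(z_r)+2\ip{f(u_r)-f(\varphi_{\beta_r})}{z_r}+\varepsilon^2\Big[\Tr Q-\frac{q_r}{\gamma_r}\Big]\Big)dr\\
&+2\varepsilon\int_s^t\ip{z_r}{B(r)\,dW_r},
\end{split}
\end{equation}
where $0/0:=0$ and $q/0:=\infty$ for $q>0$. Moreover the drift is locally integrable. In particular, $\gamma_r>0$ for almost every $r$ at which $q_r>0$.
\end{thm}

Write $Q_t:=\int_0^tP_{t-s}B(s)QB(s)^*P_{t-s}^*\,ds$ for the covariance of $S_t/\varepsilon$.

\begin{thm}\label{thm:unique}
Fix $t>0$ and suppose that one of the following holds.
\begin{itemize}
\item[(a)] $QB(t)^*(\varphi_\alpha-\varphi_{\alpha'})\ne0$ whenever $\alpha\ne\alpha'$.
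\item[(b)] $Q_t(\varphi_\alpha-\varphi_{\alpha'})\ne0$ whenever $\alpha\ne\alpha'$, and $f(u)-f(\varphi_0)$ lies in the closure of the range of $B(s)Q^{1/2}$ for all $u\in E$ and $s\le t$.
\end{itemize}
Then $m(u_t,\cdot)$ almost surely has exactly one global minimizer.
\end{thm}

Condition (a) holds when $Q$ is strictly positive and the profiles are distinct. If Theorem \ref{thm:unique} applies for every $t>0$, then any choice of minimizers, measurable or not, agrees with $\Gamma(u_r)$ for almost every $(r,\omega)$. So \eqref{ineq} then holds for every choice.

\begin{rem}\label{rem:Q}
In \cite{IM}, $q_r$ is printed as $\|Q^{1/2}\varphi'_{\beta_r}\|^2$, which is the same thing if $B(r)$ commutes with $Q$. In general $B(r)^*$ must appear, as it does in their SDE for the position. Indeed, for constant $B$, replacing $(B,Q)$ by $(I,BQB^*)$ does not change the equation. Their formula for $Q_t$ also has the adjoints on the other side, but it is used there as the covariance above.
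\end{rem}

\subsection{Illustration: a minimizer that is not unique}\label{sec:example}

The first half of condition (b) is \cite[Assumption 7.1]{IM}. The following example shows that it is not sufficient, even together with all the other hypotheses of \cite[Theorem 7.3]{IM}.

Take $H=L^2(\R)$, $\varphi_\alpha=\tanh(\cdot+\alpha)$ and $u_0=\varphi_0$. With $Ju:=u(\cdot+1)$, let $A=-J$, $f=J$ and $B=I$. Let $Q$ be a trace class covariance whose kernel is exactly the space of even functions. Assumptions 2.1, 2.2, 2.3 (i) and 4.1 of \cite{IM} are immediate, and $\|P_t\|\le e^t$.

If $\ip{w}{Q_tw}=0$, then $e^{-sJ^*}w$ is even for all $s\in[0,t]$. Hence $w$ and $J^*w$ are both even, so $w$ is $2$-periodic and therefore zero. Thus $Q_t$ is injective, and the same argument works with $J$ in place of $J^*$. This gives their Assumption 7.1. Their Assumption 7.2 asks for a bounded $\varphi''''_\alpha$, and for the Gram matrix of $\varphi'_\alpha,\varphi''_\alpha,\varphi'''_\alpha$ in the form $Q_t$ to have rank at least two and a continuous diagonalization. Here the matrix is positive definite and real analytic in $\alpha$, so Rellich's theorem \cite[Chapter II, \S6]{Kato} provides the diagonalization.

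The two drift terms cancel, so $u_t=\varphi_0+\varepsilon W_t$ is an odd function. Consequently $m(u_t,\alpha)=m(u_t,-\alpha)$. Since $\varphi_0''$ is odd and nonzero,
\[
\tfrac12\partial_\alpha^2m(u_t,0)=\|\varphi_0'\|^2-\varepsilon\ip{W_t}{\varphi_0''}
\]
is a nondegenerate Gaussian variable for $t>0$. It is negative with positive probability. On that event $0$ is not a minimizer, so there are at least two.

\subsection{Proof of Theorem \ref{thm:ineq}}

The lemma below evaluates the guess described in the introduction.

\begin{lem}\label{lem:key}
Let $(\beta_r)$ and $(\lambda_r)$ be progressively measurable, with $\lambda$ bounded. Suppose that, for some constant $K$ and all $r$,
\begin{equation}\label{crit}
\ip{z_r}{\varphi'_{\beta_r}}=0,\qquad\|z_r\|\le K+\|u_r-\varphi_0\| .
\end{equation}
Put $\beta_{r,h}:=\beta_r+\lambda_r\ip{\xi_{r,h}}{\varphi'_{\beta_r}}$ and fix $s<t$. Then, along some sequence $h\downarrow0$, almost surely
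\begin{multline*}
\limsup\frac1h\int_s^t\big(\|u_{r+h}-\varphi_{\beta_{r,h}}\|^2-\|z_r\|^2\big)\,dr\\
\le\int_s^t\big(\Lambda_r-\varepsilon^2(2\lambda_r-\lambda_r^2\gamma_r)q_r\big)\,dr+M_t-M_s .
\end{multline*}
\end{lem}

\begin{proof}
We write $O(h^\kappa)$ for a random variable whose $L^p(\Omega)$ norm is at most $C_ph^\kappa$ for every $p<\infty$, uniformly in $r\in[s,t]$ and $h\le1$. By H\"older's inequality, orders add under products. We abbreviate $z_r,\lambda_r,\varphi'_{\beta_r},\varphi''_{\beta_r},\xi_{r,h}$ to $z,\lambda,\varphi',\varphi'',\xi$, and set
\[
\eta:=\ip{\xi}{\varphi'},\qquad G:=\int_r^{r+h}P_{r+h-\theta}[f(u_\theta)-f(\varphi_{\beta_r})]\,d\theta .
\]

\step{Step 1: Expansion.}
We have $z=O(1)$ by \eqref{crit}, and $G=O(h)$ because $f$ is Lipschitz. The variable $\xi$ is centered Gaussian and independent of $\cF_r$, and $\xi=O(h^{1/2})$. By \eqref{mild} with $\alpha=\beta_r$ and Taylor's formula,
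\[
u_{r+h}-\varphi_{\beta_{r,h}}=P_hz+(\xi-\lambda\eta\varphi')+\big(G-\tfrac12\lambda^2\eta^2\varphi''\big)+O(h^{3/2}).
\]
The first three terms have orders $1$, $h^{1/2}$ and $h$. Since $z\perp\varphi'$,
\[
\ip{P_hz}{\varphi'}=\int_0^h\ip{P_\theta z}{A^*\varphi'}\,d\theta=O(h).
\]
Taking squared norms therefore gives
\[
\|u_{r+h}-\varphi_{\beta_{r,h}}\|^2=\|P_hz\|^2+2\ip{P_hz}{G+\xi}+\Theta+O(h^{3/2}),
\]
where
\[
\Theta:=\|\xi\|^2-\Big(2\lambda-\lambda^2\big[\|\varphi'\|^2-\ip{P_hz}{\varphi''}\big]\Big)\eta^2=O(h).
\]
We regroup this as
\begin{equation}\label{split}
\|u_{r+h}-\varphi_{\beta_{r,h}}\|^2-\|z\|^2=D_{r,h}+N_{r,h}+(M_{r+h}-M_r)+O(h^{3/2}),
\end{equation}
with
\begin{align*}
D_{r,h}&:=\|P_hz\|^2-\|z\|^2+2\ip{P_hz}{G}+\E[\Theta\,|\,\cF_r],\\
N_{r,h}&:=\Theta-\E[\Theta\,|\,\cF_r]+2\varepsilon\int_r^{r+h}\ip{P^*_{r+h-\theta}P_hz_r-z_\theta}{B(\theta)\,dW_\theta}.
\end{align*}
Now apply $h^{-1}\int_s^t\cdot\,dr$ to \eqref{split}. The remainder tends to $0$ in $L^2(\Omega)$. The term containing $M$ tends to $M_t-M_s$, since $M$ is continuous. It remains to treat $D$ and $N$.

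\step{Step 2: The drift.}
Let $C_{r,h}$ be the covariance of $\xi$. Then $\E[\Theta\,|\,\cF_r]$ is obtained from $\Theta$ by replacing $\|\xi\|^2$ with $\Tr C_{r,h}$, and $\eta^2$ with $\ip{C_{r,h}\varphi'}{\varphi'}$. By strong continuity and $\Tr Q<\infty$, we have $C_{r,h}/h\to\varepsilon^2B(r)QB(r)^*$ boundedly in trace norm. Also $G/h\to f(u_r)-f(\varphi_{\beta_r})$ along each path. Hence, for every $r$,
\[
\limsup_{h\downarrow0}D_{r,h}/h=\Lambda_r-\varepsilon^2(2\lambda_r-\lambda_r^2\gamma_r)q_r .
\]
Since $\|P_h\|\le e^{\omega h}$, along each path $D_{r,h}/h$ is bounded above, uniformly in $r\in[s,t]$ and $h\le1$. The reverse Fatou lemma gives the integral in the statement.

\step{Step 3: The fluctuation.}
The variable $N_{r,h}$ is $\cF_{r+h}$-measurable and has mean zero given $\cF_r$. So $N_{r,h}$ and $N_{r',h}$ are orthogonal when $|r-r'|\ge h$. Together with It\^o's isometry, this yields
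\begin{align*}
\E\Big(\frac1h\int_s^tN_{r,h}\,dr\Big)^2&\le\frac2h\int_s^t\E N_{r,h}^2\,dr\\
&\le Ch+C\sup_{0\le\theta\le h}\int_s^t\E\|P^*_{h-\theta}P_hz_r-z_{r+\theta}\|^2\,dr .
\end{align*}
The right side tends to $0$. Indeed, $P^*_{h-\theta}P_hz_r\to z_r$ uniformly in $\theta$, with domination, and time translation is continuous in $L^2(dr\otimes\mathbb P;H)$. Finally, choose a sequence $h\downarrow0$ along which the two $L^2(\Omega)$ limits hold almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
A global minimizer satisfies \eqref{crit} with $K=0$, and has $\gamma_r\ge0$. Apply the lemma with $\lambda_r=(\gamma_r+1/n)^{-1}$, for which $2\lambda_r-\lambda_r^2\gamma_r\ge\lambda_r$. By minimality,
\begin{equation}\label{compare}
\|z_{r+h}\|^2\le\|u_{r+h}-\varphi_{\beta_{r,h}}\|^2 .
\end{equation}
Moreover $\|z_r\|$ is the distance from $u_r$ to a fixed set, so it is continuous in $r$. Thus $h^{-1}\int_s^t(\|z_{r+h}\|^2-\|z_r\|^2)\,dr\to\|z_t\|^2-\|z_s\|^2$, and we obtain
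\[
\|z_t\|^2-\|z_s\|^2+\varepsilon^2\int_s^t\frac{q_r}{\gamma_r+1/n}\,dr\le\int_s^t\Lambda_r\,dr+M_t-M_s .
\]
Let $n\to\infty$ by monotone convergence. Since $\Lambda$ is bounded above on $[s,t]$, the resulting inequality forces both integrals to be finite. This proves \eqref{ineq} almost surely for all rational $s<t$, and hence for all $s<t$ by continuity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}

\noindent\textit{Step 1: Shifting the noise.}
Fix a continuous $k:[0,t]\to H$. For a path $x\in\mathcal C([0,t];E)$, let $y^x$ solve the linear equation
\[
y_s=\int_0^sP_{s-\theta}\big[f'(x_\theta)y_\theta+\varepsilon B(\theta)Qk_\theta\big]\,d\theta .
\]
Let $\mathcal N$ be the set of paths $x$ for which $m(x_t,\cdot)$ has global minimizers $\alpha,\alpha'$ with $\ip{\varphi_\alpha-\varphi_{\alpha'}}{y^x_t}\ne0$. This set is Borel: requiring $|\alpha|,|\alpha'|\le n$ and an inner product of modulus at least $1/n$ defines a closed set. We claim that $\mathbb P(u\in\mathcal N)=0$.

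For $\mu\in\R$, let $u^\mu$ solve \eqref{main} with $W$ replaced by $W+\mu\int_0^\cdot Qk_\theta\,d\theta$. The noise is additive, so these equations can be solved path by path. By Gronwall's inequality, $\mu\mapsto u^\mu_t$ is Lipschitz and differentiable, with derivative $y_t^{u^\mu}$. Therefore $g(\mu):=\min_\alpha m(u_t^\mu,\alpha)$ is locally Lipschitz, and so differentiable almost everywhere.

Let $\mu$ be a point of differentiability, and let $\alpha$ be any minimizer of $m(u^\mu_t,\cdot)$. The function $\nu\mapsto m(u^\nu_t,\alpha)$ touches $g$ from above at $\mu$, so
\[
g'(\mu)=2\ip{u^\mu_t-\varphi_\alpha}{y_t^{u^\mu}} .
\]
The left side does not depend on $\alpha$, whence $u^\mu\notin\mathcal N$. By Fubini's theorem, $\mathbb P(u^\mu\in\mathcal N)=0$ for some $\mu$. By the Cameron--Martin theorem, the laws of $u^\mu$ and $u$ have the same null sets. This proves the claim.

\step{Step 2: Varying the shift.}
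Almost surely $u\notin\mathcal N$ for all $k$ in a countable dense subset of $\mathcal C([0,t];H)$. On this event let $\alpha,\alpha'$ be minimizers, put $w:=\varphi_\alpha-\varphi_{\alpha'}$, and let $p$ solve the adjoint equation
\[
p_s=P^*_{t-s}w+\int_s^tP^*_{\theta-s}f'(u_\theta)^*p_\theta\,d\theta .
\]
Pair this equation with $f'(u_s)y^u_s+\varepsilon B(s)Qk_s$ and integrate over $[0,t]$. The terms containing $f'$ cancel, and we get
\[
\varepsilon\int_0^t\ip{QB(s)^*p_s}{k_s}\,ds=\ip{w}{y^u_t}=0 .
\]
By density and weak continuity in $s$, it follows that $QB(s)^*p_s=0$ for every $s\in[0,t]$.

In case (a), taking $s=t$ gives $\alpha=\alpha'$. In case (b), $p_s$ is orthogonal to the closure of the range of $B(s)Q^{1/2}$, which contains the range of $f'(u_s)$. So $f'(u_s)^*p_s=0$ and $p_s=P^*_{t-s}w$. Then $Q_tw=0$, and again $\alpha=\alpha'$.\qed

\subsection{Comparison with previous work}

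The setting and the inequality \eqref{ineq} are due to Inglis and MacLaurin, and we know of no other proof of it. The later works \cite{HH,Mac} use other definitions of the position and follow the solution only while it stays near the family of profiles.

In \cite{IM}, Assumptions 7.1 and 7.2 serve to show that the minimizer is unique and nondegenerate at almost every time. Theorem \ref{thm:ineq} uses neither assumption. Their uniqueness argument reduces to the Gaussian lemma of Kim and Pollard \cite{KP} by Girsanov's theorem. That reduction requires $f(u)-f(\varphi_0)$ to lie in the range of $B(s)Q^{1/2}$, a condition missing from \cite[Lemma 7.12]{IM}. Theorem \ref{thm:unique} (b) covers the case in which it holds.

Our ingredients have well-known precedents. Bounding a distance function by a smooth function that touches it from above is Calabi's device \cite{Cal}. One-sided It\^o formulas are classical in finite dimensions, for the Riemannian distance \cite{Ken} and for convex functions \cite{Bou,CP}. Averaging increments over a sliding window is the regularization method of Russo and Vallois \cite{RV}. Deducing uniqueness of an optimizer from differentiability of the optimal value appears in \cite{KP,Pim}, and the derivative of a maximum along Cameron--Martin shifts in \cite{NV}. What we add is the guess $\beta_{r,h}$ with a free multiple $\lambda_r$. Combined with the time average, it produces the terms $\Xi$ and $q/\gamma$ without any regularity of the minimizer.

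\section{Local stability}\label{sec:local}

In this section $\beta$ follows a local minimum. Suppose that $\ip{z_0}{\varphi'_{\beta_0}}=0$ and $\gamma_0>0$. The SDE of \cite[Section 5]{IM} reads
\begin{equation}\label{sde}
\gamma_t\,d\beta_t=\Big(a_1+\frac{a_2}{\gamma_t}+\frac{a_3}{\gamma_t^2}\Big)dt+\varepsilon\ip{\varphi'}{B(t)\,dW_t},
\end{equation}
where the derivatives of $\varphi$ are taken at $\beta_t$ and
\begin{gather*}
a_1=\ip{u_t-\varphi_0}{A^*\varphi'}+\ip{f(u_t)-f(\varphi_0)}{\varphi'},\\
a_2=\varepsilon^2\ip{B(t)QB(t)^*\varphi'}{\varphi''},\qquad a_3=\tfrac12\varepsilon^2q_t\ip{z_t}{\varphi'''}.
\end{gather*}
Let $(\beta_t)_{t<\tau}$ be a continuous solution, run until the curvature vanishes. That is, $\gamma_t>0$ on $[0,\tau)$, and $\inf_{t<\tau}\gamma_t=0$ if $\tau<\infty$.

Let $U_\alpha$ be the semigroup generated by $\cL_\alpha:=A+f'(\varphi_\alpha)$. We say that it is \emph{immediately contractive} if, for some $b>0$,
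\begin{equation}\label{contract}
\|U_\alpha(t)z\|\le e^{-bt}\|z\|\qquad\text{for all }\alpha\in\R,\ t\ge0,\ z\perp\varphi'_\alpha .
\end{equation}

\begin{thm}\label{thm:local}
The inequality \eqref{ineq} holds for this process $\beta$, almost surely for all $0\le s<t<\tau$. If \eqref{contract} holds, then on $[0,\tau)$
\begin{equation}\label{decay}
d\|z_t\|^2\le\Big(-2b\|z_t\|^2+2\ip{z_t}{R_t}+\varepsilon^2\Big[\Tr Q-\frac{q_t}{\gamma_t}\Big]\Big)dt+dM_t,
\end{equation}
where $R_t:=f(u_t)-f(\varphi_{\beta_t})-f'(\varphi_{\beta_t})z_t$.
\end{thm}

These are Theorems 6.6 and 6.2 of \cite{IM}, the latter with $2b$ in place of $b$. The next statement is their Corollary 6.4, under a weaker smallness condition.

\begin{cor}\label{cor}
Assume \eqref{contract} and $\kappa:=\|z_0\|^2+\varepsilon^{1/2}+2b^{-1}\varepsilon^2\Tr Q<b^2/c^2$. Let
\[
\rho_\varepsilon:=\inf\Big\{t<\tau:\ 2\int_0^te^{br/2}\ip{z_r}{B(r)\,dW_r}\ge\varepsilon^{-1/2}\Big\},\qquad\inf\emptyset:=\infty .
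\]
Then either $\rho_\varepsilon<\tau$ or $\rho_\varepsilon=\tau=\infty$. For all finite $t\le\rho_\varepsilon$,
\begin{equation}\label{bound}
\|z_t\|^2\le e^{-bt/2}\big(\|z_0\|^2+\varepsilon^{1/2}\big)+2b^{-1}\varepsilon^2\Tr Q\,\big(1-e^{-bt/2}\big).
\end{equation}
Moreover $\mathbb P(\rho_\varepsilon\le T)\le e^{-C_T/\varepsilon}$, with $C_T>0$ independent of $\varepsilon$.
\end{cor}

The last bound shows that $\rho_\varepsilon\to\infty$ in probability, and almost surely along $\varepsilon=1/n$. This is the sense in which we recover the small-noise limit of \cite{IM}.

\begin{rem}
Condition \eqref{contract} is the form in which \cite[Lemma 6.1]{IM} enters the original proof, and a spectral gap cannot replace it. To see this, take $Q=0$ and adjoin to any system two decoupled components with linear drift $\left(\begin{smallmatrix}-1&3\\0&-1\end{smallmatrix}\right)$. This adds only the point $-1$ to the spectrum. Yet a perturbation with equal entries in these components initially grows, while $R_t=0$.

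The bound on $\|P_t\|$ in Assumption \ref{as:eq} is no extra restriction here. Differentiating \eqref{stat} and using that $A$ is closed gives $\cL_\alpha\varphi'_\alpha=0$. For $y=z+\nu\varphi'_\alpha\in\mathcal D(A)$ with $z\perp\varphi'_\alpha$, condition \eqref{contract} then gives $\ip{\cL_\alpha y}{y}\le\nu\ip{z}{\cL_\alpha^*\varphi'_\alpha}\le C\|y\|^2$.
\end{rem}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\sigma_n:=n\wedge\inf\{t<\tau:\gamma_t\le1/n\text{ or }|\beta_t|\ge n\}$, so that $\sigma_n<\tau$ and $\sigma_n\uparrow\tau$.

\step{Step 1: $\beta_t$ remains a critical point.}
Put $\Delta(v,\alpha):=\ip{v+\varphi_0-\varphi_\alpha}{\varphi'_\alpha}$. Since $\|\varphi'_\alpha\|$ is constant, $\ip{\varphi'_\alpha}{\varphi''_\alpha}=0$, and so $\partial_\alpha^2\Delta=\ip{v+\varphi_0-\varphi_\alpha}{\varphi'''_\alpha}$. For large $j$, the process $v^j:=j(j-A)^{-1}(u-\varphi_0)$ is an $H$-valued It\^o process. Apply It\^o's formula to $\Delta(v^j_t,\beta_t)$ on $[0,\sigma_n]$, write $\ip{Av^j}{\varphi'}=\ip{v^j}{A^*\varphi'}$, and let $j\to\infty$ by dominated convergence. This gives
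\[
d\ip{z_t}{\varphi'_{\beta_t}}=a_1\,dt+\varepsilon\ip{\varphi'}{B(t)\,dW_t}-\gamma_t\,d\beta_t+\Big(\frac{a_2}{\gamma_t}+\frac{a_3}{\gamma_t^2}\Big)dt,
\]
which vanishes by \eqref{sde}. Hence $\ip{z_t}{\varphi'_{\beta_t}}=0$ on $[0,\tau)$.

\step{Step 2: The inequality \eqref{ineq}.}
Replace $\beta_r$ by $\Gamma(u_r)$ for $r\ge\sigma_n$. The new process satisfies \eqref{crit} and $\gamma_r\ge0$, so Lemma \ref{lem:key} applies as before. On the event $\{t<\sigma_n\}$, continuity gives a random $\delta>0$ such that $m(u_{r+h},\cdot)$ is convex on $[\beta_r-\delta,\beta_r+\delta]$ for all $r\in[s,t]$ and $h\le\delta$. Since $S$ is continuous, $\xi_{r,h}\to0$ uniformly in $r\in[s,t]$. So for small $h$, uniformly in $r$, this interval contains both $\beta_{r,h}$ and the critical point $\beta_{r+h}$. By convexity, \eqref{compare} holds. Since $\|z_r\|$ is continuous before $\sigma_n$, the proof of Theorem \ref{thm:ineq} now gives \eqref{ineq} on this event. Let $n\to\infty$.

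\step{Step 3: The inequality \eqref{decay}.}
By Duhamel's formula, $U_\alpha(h)z=P_hz+hf'(\varphi_\alpha)z+o(h)$ for every $z\in H$. Hence, for $z\perp\varphi'_\alpha$,
\[
\Xi(z)+2\ip{f'(\varphi_\alpha)z}{z}=\limsup_{h\downarrow0}\frac{\|U_\alpha(h)z\|^2-\|z\|^2}{h}\le-2b\|z\|^2 .
\]
Substituting this into \eqref{ineq} gives \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $\|R_t\|\le\frac c2\|z_t\|^2$. As long as $\|z_t\|\le b/c$, it follows from \eqref{decay} that
\[
d\big(e^{bt/2}\|z_t\|^2\big)\le e^{bt/2}\big(\varepsilon^2\Tr Q\,dt+dM_t\big).
\]
For $t\le\rho_\varepsilon$ this integrates to \eqref{bound}, whose right side is at most $\kappa<b^2/c^2$. By continuity $\|z_t\|$ cannot reach $b/c$, so \eqref{bound} holds on $[0,\rho_\varepsilon]\cap[0,\tau)$.

We next bound $\gamma_t$ from below. Let $w_a:=(\varphi'_{\alpha+a}-\varphi'_\alpha)/a$. Since $\cL_\alpha\varphi'_\alpha=0$ for every $\alpha$,
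\[
\|\cL_\alpha w_a\|=|a|^{-1}\big\|\big(f'(\varphi_\alpha)-f'(\varphi_{\alpha+a})\big)\varphi'_{\alpha+a}\big\|\le c\|\varphi'_0\|^2 .
\]
By \eqref{contract}, $b\|z\|\le\|\cL_\alpha z\|$ for all $z\in\mathcal D(A)$ orthogonal to $\varphi'_\alpha$. Apply this to the component of $w_a$ orthogonal to $\varphi'_\alpha$, which tends to $\varphi''_\alpha$ as $a\to0$. We get $b\|\varphi''_\alpha\|\le c\|\varphi'_0\|^2$, and therefore
\[
\gamma_t\ge\|\varphi'_0\|^2\big(1-c\sqrt\kappa/b\big)>0\qquad\text{on }[0,\rho_\varepsilon]\cap[0,\tau).
\]
Thus $\rho_\varepsilon=\infty$ forces $\tau=\infty$, while $\rho_\varepsilon<\infty$ implies $\rho_\varepsilon<\tau$ by definition.

Finally, up to time $T\wedge\rho_\varepsilon$ the martingale defining $\rho_\varepsilon$ has quadratic variation at most $V:=4\|Q\|Te^{bT}b^2/c^2$. The exponential martingale inequality gives $\mathbb P(\rho_\varepsilon\le T)\le e^{-1/(2V\varepsilon)}$.
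\end{proof}

\end{document}
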